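\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tree}{\mathrm{tree}}

\begin{document}

\title{Wired Equivalents of Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of arbitrarily correlated sources, under arbitrary demands and bounded distortion measures, over a wireless network of $n$ nodes placed arbitrarily in the plane. From the node locations and the power level, we construct an explicit network of noiseless bit pipes. For path-loss exponent $\alpha\geq4$, the two networks solve every such problem at the same rate, up to a factor polylogarithmic in $n$ and in the dynamic range of the channel gains. For every $\alpha\geq2$, the same is true of codes that draw no power gain from beamforming. Source-channel separation is therefore nearly optimal, although the optimal rate is in general unknown for either network. For random node placement, we determine for all $\alpha>2$ the worst-case loss of the tree-based separation architecture of Niesen, Shah, and Wornell, answering their question. The converse does not use the cut-set bound. It simulates every wireless code on the wired network.
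\end{abstract}

\section{Introduction}

The nodes of a wireless network often hold correlated measurements, overlapping caches, or inputs to a joint computation. The usual design first turns the medium into reliable bit pipes and then treats the application as a problem on a wired network. For a single link, this separation costs nothing \cite{sha}. In a network it can be costly, because correlated sources can produce correlated channel inputs \cite{cov} and superposition can carry out part of a computation \cite{naz}. In some networks the loss grows with the number of nodes \cite{naz,gas}. We ask how large it can be in the standard path-loss model.

A \emph{task} $\T$ specifies what each node observes, what each node must output, and how accurate the outputs must be. Let $\rho(\T)$ be the largest number of source symbols per channel use at which the wireless network performs the task. We look for a wired network whose corresponding rate is close to $\rho(\T)$ for all tasks. Both rates are unknown for most tasks, so they have to be compared without being computed.

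\subsection{Related Work}

Scaling laws for independent messages go back to \cite{gup}, and were developed for cooperative schemes in \cite{ozg,nie}. Niesen, Gupta, and Shah \cite{nie2} showed that a random network behaves like a wired tree for balanced unicast and multicast traffic. Niesen, Shah, and Wornell \cite{nsw} proved this for caching traffic, in which any two sources are independent or identical, provided that $\alpha>6$. They asked for the loss of their separation architecture for all $\alpha>2$ and for arbitrarily correlated sources. Kannan and Viswanath \cite{kan} proved approximate optimality of layering for multiple unicast in several classes of reciprocal networks. All these converses rest on cut-set bounds. For general tasks such bounds are loose even on wired networks, as index coding \cite{bir} shows.

The network equivalence theory of Koetter, Effros, and M\'edard \cite{kem} avoids cut-set bounds by emulating one channel with another. It gives exact separation for networks of independent point-to-point channels, also with correlated sources \cite{jal,tia}. Wired upper and lower bounding models for multi-terminal channels appear in \cite{kem,cal,du}. We know of no such models whose multiplicative gap is shown to be small for a large network in which every node hears every other. The difficulty of this program for general networks is noted in \cite{kan}.

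We use several ideas from earlier work. Running many copies of a code side by side is from \cite{kem}, and auxiliary nodes with noise splitting are from \cite{cal,du}. Random rotations were used to make quantization errors Gaussian in \cite{kob}, and our analysis of the copies is a propagation-of-chaos argument \cite{szn}. The pairing of cells is that of the fast multipole method \cite{gre}. Spreading a virtual vertex over a cluster follows \cite{rac,nie2}. Our recursion with receiver cooperation only follows \cite{ozg2}, and the benefit of tuning the quantizers at relays is known from \cite{hon,kol}.

\subsection{Summary of Results}

We define a wired \emph{hub graph} and prove that it and the wireless network emulate each other with polylogarithmic overhead. The statement holds for every node placement, for fast and slow fading, and for all tasks simultaneously. It covers all codes if $\alpha\geq4$, and all codes without beamforming gain if $\alpha\geq2$. In these regimes, joint source-channel coding, analog transmission, and computation over the air gain at most a polylogarithmic factor over separation.

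For the random networks of \cite{nsw}, we show that the tree architecture loses at most a factor $n^{\delta+o(1)}$ on any task, where
\begin{equation}\label{eq:delta}
\delta\triangleq\tfrac14(4-\alpha)^+\big(\min\{3,\alpha\}-2\big),
\end{equation}
and that this exponent is attained.

The main new tool is a distributed simulation of an arbitrary Gaussian vector channel through a hub (Lemma~\ref{lem:sim}). It remains efficient when every link has a rate far below one bit per channel use.

\subsection{Organization}

Section~\ref{sec:model} defines the channel and the tasks. Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:conc} discusses what remains open.

\section{Network Model and Notation}\label{sec:model}

Let $V$ be a set of $n\geq2$ nodes in $[0,2^L)^2$, with $L$ an integer and with pairwise distances $r_{u,v}\geq3$. Any finite placement has this form after a rescaling, which only changes the parameter $P>0$ below. Node $v$ receives
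\[
y_v[t]=\sum_{u\neq v}h_{v,u}[t]x_u[t]+z_v[t],\qquad
h_{v,u}[t]=\sqrt P\,r_{u,v}^{-\alpha/2}e^{\sqrt{-1}\theta_{v,u}[t]},
\]
where $\alpha\geq2$ and the $z_v[t]$ are i.i.d.\ $\CN(0,1)$. At each time the phases are independent and uniform. The matrix $H[t]=(h_{v,u}[t])$ is either constant (\emph{slow fading}) or a stationary ergodic process (\emph{fast fading}). Under slow fading, rates are defined for the given realization. All nodes learn $H[t]$ at time $t$, and each has unit average power. Apart from the freedom in $V$ and $P$, this is the model of \cite{nsw}.

A \emph{task} $\T$ consists of a joint distribution of sources $S=(S_v)_{v\in V}$ on standard Borel alphabets, and finitely many bounded functions $\psi_i(S,\hat S)$ of the sources and the outputs $\hat S=(\hat S_v)_{v\in V}$. Each $\psi_i$ is a distortion minus its target value. In a \emph{code}, node $v$ observes its component of $k$ i.i.d.\ copies of $S$, uses the channel $T$ times, and produces $k$ outputs. Its channel inputs may depend on its sources, its past receptions, the channel states so far, and common randomness. The code has rate $k/T$. It is \emph{$\varepsilon$-good} if each $\E\psi_i$, averaged over the $k$ symbols, is at most $\varepsilon$. We let $\rho(\T)$ be the supremum of all $r$ such that $\varepsilon$-good codes of rate at least $r$ exist for every $\varepsilon>0$.

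Tasks include lossy source coding with side information and function computation. They also include unicast, multicast, and caching traffic, with arbitrary coded cache contents. For such traffic, vanishing symbol error and vanishing block error give the same rate, since Slepian--Wolf coding removes the residual errors at vanishing cost.

A code is \emph{incoherent} if received powers at most add, that is, if
\begin{equation}\label{eq:inc}
\frac1T\sum_t\E\Big|\sum_{u\in B}h_{v,u}[t]x_u[t]\Big|^2\leq\sum_{u\in B}|h_{v,u}|^2
\quad\text{for all $v$ and $B\subset V\setminus\{v\}$.}
\end{equation}
This holds if the inputs are uncorrelated given $H[t]$. It also holds if the fading is i.i.d.\ in time and the transmitters use only past states. We write $\rho_0(\T)\leq\rho(\T)$ for the best rate of incoherent codes.

Replacing inputs above a large threshold by zero changes all distortions and second moments arbitrarily little. We may thus take inputs to be bounded whenever a constant factor in power is to spare.

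Logarithms are to base two, $\|\cdot\|$ is the Euclidean or spectral norm, and $H_{A,B}$ is the submatrix with rows $A$ and columns $B$. Set
\[
\Lambda\triangleq L+|\log P|\geq2.
\]
Then $n\leq4^\Lambda$. Moreover $\Lambda=O(\log n)$ whenever $2^L$, $P$, and $1/P$ are polynomially bounded in $n$. We write $a\lesssim b$ if $a\leq\Lambda^Kb$ for a constant $K$ depending only on $\alpha$.

\section{Main Results}\label{sec:main}

We first construct the wired network. We then state the inner and outer bounds, specialize them to random placement, and describe the architecture and two examples.

\subsection{Hub Graph}

For $0\leq\ell\leq L$, a \emph{cell} of level $\ell$ is a dyadic square of side $2^\ell$. We identify it with the set of nodes it contains. Two cells of the same level are \emph{adjacent} if they coincide or touch. They are \emph{partners} if they are not adjacent but their parents are. A cell has at most $27$ partners, all within three cells in each coordinate. Any two distinct nodes lie in exactly one pair of partners, whose level is at most $L-2$. If $u$ and $v$ lie in the two cells of a pair of level $\ell$, then $2^\ell\leq r_{u,v}\leq6\cdot2^\ell$, and so
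\begin{equation}\label{eq:gain}
6^{-\alpha}g_\ell\leq|h_{v,u}|^2\leq g_\ell,\qquad g_\ell\triangleq P2^{-\alpha\ell}.
\end{equation}

For each unordered pair $e=\{C,D\}$ of nonempty partners of level $\ell$, add a new vertex, called a \emph{hub}. Set
\[
V_e\triangleq C\cup D,\qquad N_e\triangleq|V_e|,\qquad c_e\triangleq\min\{1,N_eg_\ell\}\geq2^{-\alpha\Lambda}.
\]
The \emph{hub graph} $G$ joins each $v\in V_e$ to the hub $e$ by a link of capacity $c_e$ in each direction. A node is joined to at most $27L$ hubs. Hubs have no sources and no outputs, but they can compute.

Beamforming lets a cluster concentrate its power on a few receivers. To reflect this, call $d=(d_{e,v})$ an \emph{allocation} if
\begin{equation}\label{eq:alloc}
0\leq d_{e,v}\leq1,\qquad\sum_{v\in V_e}d_{e,v}\leq N_ec_e.
\end{equation}
The graph $G(d)$ is $G$ with the capacity from $e$ to $v$ changed to $d_{e,v}$. The \emph{uniform} allocation $d_{e,v}=c_e$ gives $G$ itself.

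A \emph{protocol} on a wired network has finitely many rounds. In each round the vertices send prefix-free messages that depend on what they have seen and on common randomness. The protocol has duration $T$ if the expected number of bits on each link is at most $T$ times its capacity. We define the rate $\phi(\T)$ of $G$ as we did $\rho(\T)$, with protocols in place of codes. We define $\phi^+(\T)\geq\phi(\T)$ in the same way, but let the protocol also choose a fixed allocation $d$ and run on $G(d)$.

\subsection{Inner Bound}

The first result says that separation achieves whatever the wired network achieves.

\begin{theorem}\label{thm:inner}
For every $\alpha\geq2$ there is a constant $K$ such that the following holds with $b=\Lambda^K$ for every $V$ and $P$. Under fast fading, and with probability at least $1-n^{-6}$ under slow fading,
\[
\rho_0(\T)\geq\phi(\T)/b\quad\text{for all tasks $\T$.}
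\]
If $\alpha\geq4$, then also $\rho(\T)\geq\phi^+(\T)/b$ for all $\T$.
\end{theorem}

The proof is in Section~\ref{sec:pinner}.

\subsection{Outer Bound}

The second result says that no joint design does much better.

\begin{theorem}\label{thm:outer}
For every $\alpha\geq2$ there is a constant $K$ such that the following holds with $b=\Lambda^K$ for every $V$ and $P$. Under fast fading, and with probability at least $1-n^{-6}$ under slow fading,
\[
\rho(\T)\leq b\,\phi^+(\T)\quad\text{and}\quad\rho_0(\T)\leq b\,\phi(\T)\quad\text{for all tasks $\T$.}
\]
\end{theorem}

The proof is in Section~\ref{sec:pouter}. Together, the two theorems give
\begin{align*}
\phi^+(\T)/b&\leq\rho(\T)\leq b\,\phi^+(\T)&&\text{for }\alpha\geq4,\\
\phi(\T)/b&\leq\rho_0(\T)\leq b\,\phi(\T)&&\text{for }\alpha\geq2.
\end{align*}
The factor $b$ does not depend on the source distribution, the alphabets, the demands, or the distortion levels.

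\subsection{Random Node Placement}

Now let the nodes be i.i.d.\ uniform on a square of area $n$, with $|h_{v,u}|^2=r_{u,v}^{-\alpha}$. The tree of \cite{nie2,nsw} has one internal vertex for each dyadic subsquare of area at least $a_0\triangleq n^{1/\sqrt{\log n}}$. A square of area $a$ is joined to its parent by a link of capacity $a^\beta$, where $\beta\triangleq2-\min\{3,\alpha\}/2$. Each node is joined to its smallest such square by a link of capacity one. We use these capacities in each direction, and write $\phi_\tree(\T)$ for the rate of this wired network.

\begin{theorem}\label{thm:random}
Let $\alpha>2$, and let $\delta$ be as in \eqref{eq:delta}. Under fast or slow fading, with probability $1-o(1)$,
\[
n^{-o(1)}\phi_\tree(\T)\leq\rho(\T)\leq n^{\delta+o(1)}\phi_\tree(\T)
\]
uniformly over all tasks $\T$. For $2<\alpha<4$, some task has $0<\phi_\tree(\T)<\infty$ and $\rho(\T)\geq n^{\delta-o(1)}\phi_\tree(\T)$.
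\end{theorem}

The proof is in Section~\ref{sec:prandom}. The tree is thus equivalent to the wireless network for all tasks exactly when $\alpha\geq4$.

\subsection{A Separation Architecture}

The scheme behind Theorem~\ref{thm:inner} has three layers. The top layer runs many copies of a wired protocol and knows nothing about the channel. The middle layer lets a wireless node play the part of each hub, choosing a different node for different copies. This turns the protocol's messages into evenly spread unicast traffic.

The bottom layer carries that traffic and knows nothing about the sources. It moves data towards a receiver through ever smaller cells, using multi-antenna hops with very coarse quantization. Each hop enlarges the data by a factor of only $1+o(1)$ as $L$ grows, so the losses do not compound across levels. Nodes in sparse regions are reached by a final beamforming hop.

\subsection{Example Scenarios}

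\begin{example}[Dense networks]
Suppose that $|h_{v,u}|\geq1$ for all pairs. Then $c_e=1$ for all hubs, so $\phi^+=\phi$, and the equivalence covers all codes for every $\alpha\geq2$. Moreover, $G$ is equivalent to a star with unit links whose center can compute. Indeed, merging all hubs gives a star with links of capacity at most $27L$. Conversely, place the center at a uniformly random node $u$, and route between $u$ and $v$ through the hub of their pair. This loads each link of $G$ by at most two. Hence, for every placement and every task, a dense wireless network is equivalent to a single switch with unit-rate ports, up to a factor $\Lambda^{O(1)}$.
\end{example}

\begin{example}[Collecting correlated measurements]
Suppose that one node $w$ must reproduce all sources, which have finite alphabets. The wired problem is solved by cut conditions \cite{han,bar}. Placing each hub on the cheaper side of a cut gives
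\[
\phi(\T)=\min_{\emptyset\neq A\subset V\setminus\{w\}}
\frac{\sum_ec_e\min\{|V_e\cap A|,|V_e\setminus A|\}}{\mathsf H(S_A\mid S_{V\setminus A})},
\]
where $\mathsf H$ denotes entropy. This formula determines $\rho_0(\T)$ within the factor $b$ for every placement and every joint distribution.
\end{example}

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:pinner}--\ref{sec:prandom} derive the theorems from two key steps, Lemmas~\ref{lem:pipes} and~\ref{lem:sim}. These are proved in Sections~\ref{sec:ppipes} and~\ref{sec:psim}. We begin with two facts used throughout.

Call $H$ \emph{regular} if, for all partners $C,D$ of any level $\ell$ and all nonempty $A\subset C$ and $B\subset D$,
\begin{equation}\label{eq:reg}
\|H_{A,B}\|^2\leq K_0\Lambda(|A|+|B|)g_\ell.
\end{equation}
Under slow fading, Theorems~\ref{thm:inner} and~\ref{thm:outer} will be proved for every regular $H$.

\begin{lemma}\label{lem:reg}
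If $K_0=K_0(\alpha)$ is large enough, then $H[t]$ is regular with probability at least $1-2^{-6\alpha\Lambda}\geq1-n^{-6}$.
\end{lemma}

\begin{IEEEproof}
Fix $A,B$, and let $m=|A|+|B|$. For unit vectors $a,a'$, Hoeffding's inequality shows that $|a^\dagger H_{A,B}a'|\geq s$ has probability at most $4e^{-s^2/(4g_\ell)}$. The two unit spheres have $1/4$-nets of sizes at most $81^{|A|}$ and $81^{|B|}$, and the norm is at most twice the maximum over these nets. So \eqref{eq:reg} fails with probability at most $4\cdot81^me^{-K_0\Lambda m/16}$. There are at most $(2n)^m$ choices of $(A,B)$, each of which determines $(C,D)$. Sum over $m\geq2$, using $n\leq4^\Lambda$.
\end{IEEEproof}

\begin{proposition}[Li and El Gamal {\cite[Theorem~1 and Section~III]{li}}]\label{prop:sfrl}
Let $X,Y$ be random vectors with $I=I(X;Y)<\infty$. Given common randomness independent of $X$, a sender who observes $X$ can send a prefix-free message of expected length at most $I+\log(I+1)+5$, from which the receiver generates $Y$ with exactly the prescribed conditional law.
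\end{proposition}

We apply this with fresh common randomness each time, and with $Y$ equal to $X$ plus i.i.d.\ $\CN(0,\nu)$ noise. We then say that $X$ is \emph{sent with noise $\nu$}. If $X$ has $R$ entries of average power $p$, this takes at most $R\log(1+p/\nu)+o(R)$ expected bits. If the entries are i.i.d., we can treat long subblocks separately. By the law of large numbers, any fixed number of bits per entry above $\log(1+p/\nu)$ then suffices, with vanishing probability of overflow.

\subsection{Proof of Theorem~\ref{thm:inner} (Inner Bound)}\label{sec:pinner}

Fix a regular $H$. Call a unicast traffic matrix $\lambda$ \emph{feasible} if, as $T\to\infty$, any $T\lambda_{u,v}$ bits can be sent from each $u$ to each $v$ with vanishing error probability, in $\lesssim T$ channel uses and with energy $\lesssim T$ per node. Call it \emph{white} if, in addition, $\|\sum_t\E x[t]x[t]^\dagger\|\lesssim T$. Both properties are preserved under sums of $\lesssim1$ matrices.

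\begin{lemma}\label{lem:pipes}
Let $H$ be regular. There are nonempty sets $W_e\subset V_e$ with the following property. Given an allocation $d$, form $\lambda(d)$ by adding, for every hub $e$, every $v\in V_e$, and every $u\in W_e$, the rate $c_e/|W_e|$ from $v$ to $u$ and the rate $d_{e,v}/|W_e|$ from $u$ to $v$. If $d$ is uniform, then $\lambda(d)$ is feasible and white. If $\alpha\geq4$, then $\lambda(d)$ is feasible for every allocation.
\end{lemma}

\emph{Slow fading.} Take an $\varepsilon$-good protocol on $G(d)$ with $k$ source symbols, duration $T$, and $R$ rounds. Let each hub $e$ be played by a node chosen uniformly from $W_e$ using common randomness. The expected number of bits from $u$ to $v$ is then at most $T\lambda_{u,v}(d)$.

Run $R$ batches, each of $M$ independent copies, with batch $i$ performing round $j$ in period $i+j$. In any one period, each round is performed by at most one batch. By the law of large numbers, with probability tending to one as $M\to\infty$, no period needs more than $2MT\lambda_{u,v}(d)$ bits from $u$ to $v$. Lemma~\ref{lem:pipes} delivers these bits. Thus $RMk$ symbols are processed in $\lesssim RMT$ channel uses.

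Since the $\psi_i$ are bounded, the resulting code is $2\varepsilon$-good for large $M$. Adding idle time, at the cost of another factor $\lesssim1$, brings the average power below $1/4$. In the white case it also brings the average input covariance below $I/4$, which implies \eqref{eq:inc}. After truncating the inputs, these constraints still hold with a factor of two to spare.

\emph{Fast fading.} Fix $r$ below the wired rate. We now have, for each regular $H$, a $2\varepsilon$-good code with bounded inputs and rate $\gtrsim r$. Suppose this code is run on a sequence of matrices within distance $\eta$ of $H$. The relative entropy between the two laws of all its variables is $O(\eta^2)$, with a constant depending on the code. So for small $\eta$ the code is $3\varepsilon$-good and still meets its constraints.

The set of regular matrices is compact. It can therefore be split into finitely many measurable parts, each served by one code. Run each code repeatedly, on fresh source symbols, in the time slots in which $H[t]$ lies in its part. By the ergodic theorem, the frequency of these slots converges to the probability of the part. By Lemma~\ref{lem:reg}, less than half the rate is lost.\hfill\IEEEQED

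\subsection{Proof of Theorem~\ref{thm:outer} (Outer Bound)}\label{sec:pouter}

We run $M$ copies of a wireless code on the wired network, and let each hub imitate the channel between its two cells. The difficulty is at low signal-to-noise ratio $s$. Each link of the hub then has rate about $s$, and two Gaussian test channels of rate $s$ in cascade give a signal-to-noise ratio of only about $s^2$. The next lemma avoids this loss.

\begin{lemma}\label{lem:sim}
Let $H\neq0$ be any matrix with rows $C$ and columns $D$, and let $J\geq1$ be an integer. For each $M$, let $x^{(1)},\dots,x^{(M)}\in\mathbb C^D$ be random vectors whose $u$th coordinates are known to $u\in D$. Assume that they are bounded uniformly in $M$ and that $M^{-1}\sum_jx^{(j)}x^{(j)\dagger}\to\Sigma$ in probability, for a fixed matrix $\Sigma$. Then a two-round protocol through a hub gives each $v\in C$ the $v$th coordinates of vectors $y^{(1)},\dots,y^{(M)}$ with the following properties.
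\begin{enumerate}
\item The conditional law of the outputs given the inputs treats the $M$ copies symmetrically.
\item Given all inputs, the law of $(y^{(1)},y^{(2)})$ is within expected total variation $o(1)$ of that of $(Hx^{(1)}+z^{(1)},Hx^{(2)}+z^{(2)})$, where $z^{(1)},z^{(2)}$ are independent $\CN(0,I)$.
\item Up to $o(1)$, the expected numbers of bits per copy from $u$ to the hub and from the hub to $v$ are at most
\[
8(J+1)^2\log\big(1+\|H\|^2\Sigma_{u,u}\big)\quad\text{and}\quad
8(J+1)^2\Big(\log\big(1+(H\Sigma H^\dagger)_{v,v}\big)+2^{-J}\Big),
\]
respectively.
\end{enumerate}
\end{lemma}

Take an $\varepsilon$-good code with $k$ source symbols and $T$ channel uses. After truncation, it is $2\varepsilon$-good, its inputs are bounded, and its power is at most two. If it was incoherent, then \eqref{eq:inc} holds up to a factor of two. Let $\omega$ consist of the fading sequence and the code's common randomness.

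\emph{Simulation for fixed $\omega$.} All $M$ copies use the same $\omega$ and independent sources. Let $\Sigma[t]=\E(x[t]x[t]^\dagger\mid\omega)$ be the second-moment matrix in the true network. At time $t$, for each ordered pair $(C,D)$ of nonempty partners, apply Lemma~\ref{lem:sim} to $\sqrt{27L}\,H_{C,D}[t]$, with $J=\lceil\alpha\Lambda\rceil$ and the $D\times D$ block of $\Sigma[t]$. Divide its outputs by $\sqrt{27L}$. Node $v$ adds the outputs of the at most $27L$ pairs with $v\in C$. It then adds independent Gaussian noise to bring the nominal noise variance up to one, and uses the result as $y_v[t]$. Every other node contributes to exactly one of these pairs.

We claim that, as $M\to\infty$, the sources and receptions of copies $1$ and $2$ up to time $t$ converge in total variation to those of two independent runs of the true code given $\omega$. This is clear for $t=0$. Assume it for $t-1$. By symmetry it holds for any two copies. The inputs at time $t$ are bounded functions of these histories. Hence their empirical second-moment matrix has mean tending to $\Sigma[t]$ and variance tending to zero, and Lemma~\ref{lem:sim} applies. Different pairs use independent randomness, so the second part of that lemma gives the claim for $t$. In particular, the expected distortions of each copy converge to those of the true code given $\omega$.

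\emph{Loads.} Fix an ordered pair $(C,D)$ of level $\ell$, with hub $e$. Write
\[
p_u=\Sigma_{u,u}[t],\qquad q_v=\big(H_{C,D}[t]\,\Sigma_{D,D}[t]\,H_{C,D}[t]^\dagger\big)_{v,v},
\]
and let $\bar\E$ denote the average over $t$ and $\omega$. By Lemma~\ref{lem:sim}, the average limiting loads per copy and channel use are $\lesssim\bar c_u$ from $u\in D$ and $\lesssim\bar d_v$ to $v\in C$, where
\[
\bar c_u\triangleq\bar\E\log\big(1+\|H_{C,D}[t]\|^2p_u\big),\qquad
\bar d_v\triangleq\bar\E\log(1+q_v)+2^{-\alpha\Lambda}.
\]

Both $\|H_{C,D}[t]\|^2p_u$ and $q_v$ have average at most $2n^3P\leq2^{6\Lambda+1}$. By Jensen's inequality, $\bar c_u\lesssim1$ and $\bar d_v\lesssim1$. Next, use $\log(1+x)\leq2\sqrt x$, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:reg}. They show that the slots with irregular $H[t]$ contribute at most
\[
2\big(2^{-6\alpha\Lambda}2^{6\Lambda+1}\big)^{1/2}\leq3\cdot2^{-\alpha\Lambda}\leq3c_e
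\]
to either quantity. In regular slots, $\|H_{C,D}[t]\|^2\lesssim N_eg_\ell$, and
\[
\sum_{v\in C}q_v\leq\|H_{C,D}[t]\|^2\sum_{u\in D}p_u.
\]
Using $\log(1+x)\leq2x$ in these slots, we conclude that
\[
\bar c_u\lesssim c_e,\qquad\bar d_v\lesssim1,\qquad
\sum_{v\in C}\bar d_v\lesssim\min\{N_e,N_e^2g_\ell\}=N_ec_e.
\]
So, after division by a factor $\lesssim1$, the loads fit into $G(d)$ for an allocation $d$ satisfying \eqref{eq:alloc}. If the code was incoherent, then $\bar\E q_v\leq2N_eg_\ell$. In that case $\bar d_v\lesssim c_e$, and the loads fit into $G$.

\emph{Averaging over $\omega$.} The conditional distortions and the conditional load bounds form a bounded finite-dimensional function of $\omega$. By Carath\'eodory's theorem, its mean is a convex combination of finitely many of its values. Let the protocol draw $\omega$ from this finite mixture. For large $M$ it is $3\varepsilon$-good, handles $Mk$ symbols, and has duration $\lesssim MT$.\hfill\IEEEQED

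\subsection{Proof of Theorem~\ref{thm:random}}\label{sec:prandom}

With probability $1-o(1)$, all distances exceed $1/n$, every dyadic square of area $a$ contains $O(a+\log n)$ nodes, and those of area $a\geq a_0$ contain at least $a/2$ nodes. This follows from the union and Chernoff bounds. Choose the least $L$ with $2^L\geq3n^{3/2}$, and rescale the square to side $2^L$. Then $\Lambda=O(\log n)$, and a cell of original area $a$ has $g_\ell=a^{-\alpha/2}$. Areas below are in the original units.

\emph{Lower bound.} By \cite[Lemma~10]{nie2}, with probability $1-o(1)$, every unicast traffic matrix that can be routed over the tree is achievable in the wireless network after multiplication by $n^{-o(1)}$. Given a protocol on the tree, let each internal vertex be played by a uniformly random node in its square. We check that the resulting unicast traffic overloads the tree by at most $n^{o(1)}$.

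Consider the link above a vertex $Y$, treating a leaf as having area one. A message between a vertex $X$ and its parent $X'$ crosses this link only if $X'$ is a proper ancestor of $Y$. There are $n^{o(1)}$ such pairs $(X,X')$. The probability of crossing is at most $|Y\cap X|/|X|+|Y|/|X'|$. Since $a^{\beta-1}$ decreases in $a$, each pair contributes at most a constant times the capacity above $Y$. The batching argument of Section~\ref{sec:pinner} now applies, with messages made independent and uniform by adding common random bits.

\emph{Upper bound.} By Theorem~\ref{thm:outer}, it suffices to route all links of any $G(d)$ over the tree with overload $\lesssim n^\delta$. Place each hub at the smallest square of the tree that contains a chosen one of its two cells. A leaf link then carries $O(L)$.

Consider the link above a square $X$ of area $x$, and hubs whose cells have area $a$. Put $\gamma=(2-\alpha/2)^+$, so that $\delta=\gamma(1-\beta)$. For $a\geq1$ we have $c_e\lesssim a^{1-\alpha/2}$ and $N_ec_e\lesssim a^{2-\alpha/2}$. There are three cases.
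\begin{itemize}
\item If $a>x$, the hub lies outside the subtree of $X$, and at most $27$ hubs per level have members in $X$. For each, the traffic leaving $X$ is $|X|c_e\lesssim x^{2-\alpha/2}\leq x^\beta$. By \eqref{eq:alloc}, the traffic entering $X$ is $\lesssim\min\{x,n^\gamma\}\leq x^\beta n^\delta$.
\item If $1\leq a\leq x$, only hubs with one cell inside $X$ and one outside matter. There are $O(\sqrt{x/a})$ of them per level. Their total traffic is $\lesssim\sqrt x\,a^{(3-\alpha)/2}\leq x^\beta$.
\item If $a<1$, the members of such hubs lie within distance $O(1)$ of the boundary of $X$. There are $\lesssim\sqrt x\leq x^\beta$ such nodes, each with traffic $O(L)$.
\end{itemize}
Summing over the $O(\log n)$ levels proves the upper bound.

\emph{Tightness.} Let $2<\alpha<4$. Take partners $C,D$ of area $n/16$ and a dyadic square $X\subset C$ of area $\Theta(n^\gamma)$. Each node of $X$ demands its own independent stream of uniform bits, and every node of $D$ knows all the streams. The cut above $X$ gives $\phi_\tree=O(n^{\gamma(\beta-1)})=O(n^{-\delta})$.

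In the wireless network, apply Lemma~\ref{lem:beam} below with $A=X$ and $B=D$. Each transmitter computes its own input, and its power is $O(n^{\gamma-2+\alpha/2})=O(1)$. Hence $\rho\gtrsim1$ for every regular $H$. Fast fading is handled as in Section~\ref{sec:pinner}.\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:pipes}}\label{sec:ppipes}

Throughout this section $H$ is regular. Every transmission uses a fresh i.i.d.\ Gaussian codebook drawn from common randomness. Whatever the messages, different codewords are therefore independent Gaussian sequences, and interference acts as Gaussian noise. A node falls silent if it is about to exceed twice its energy bound. This has vanishing probability, and it ensures that error events have a vanishing effect on second moments.

We need two auxiliary results. The first collects data at nodes that have enough neighbors at every scale. Call a nonempty set $W\subset Q$ \emph{$\mu$-dense} in the cell $Q$ if $|W\cap X|g_i\geq\mu$ for every cell $X\subset Q$ of level $i$ that meets $W$, including $X=Q$.

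\begin{lemma}\label{lem:gather}
Fix a level $\ell$ and a family of distinct cells $Q$ of that level. For each $Q$, let $W$ be $\mu$-dense in $Q$, with $0<\mu\leq1$, and let $U$ be a set of nodes in $Q$ and its partners. Here $U,W,\mu$ may depend on $Q$. The traffic matrix that has, for each $Q$, rate $\mu/(|U|+|W|)$ from every $u\in U$ to every $v\in W$ is feasible and white.
\end{lemma}

\begin{IEEEproof}
We measure data in nats, and divide all amounts of data, time, and energy by $T$.

\emph{Step 1: One hop.} Let $C,D$ be partners of level $j$, let $A\subset C$ and $B\subset D$ be nonempty, and put $m=|A|+|B|$. Each $u\in B$ holds $f_u\leq f$ nats. Fix $0<\eta\leq1/4$, and assume for now that noise plus interference at $A$ is $\CN(0,2I)$.

Let $h_u$ be column $u$ of $H_{A,B}$. Node $u$ transmits with power
\begin{equation}\label{eq:power}
p_u=\frac{f_u|A|}{\eta mf\|h_u\|^2}\leq\frac{6^\alpha}{\eta mg_j}.
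\end{equation}
The matrix $\Phi$ with columns $\Phi_u=\sqrt{p_u}h_u$ has $\|\Phi_u\|^2=f_u|A|/(\eta mf)$. By \eqref{eq:reg}, $\|\Phi\|^2\leq6^\alpha K_0\Lambda/\eta$. Put $\nu=(6^\alpha K_0\Lambda/\eta+2)/\eta$. Each node of $A$ forms the message that sends its observations with noise $\nu$.

A decoder that obtains all these messages projects onto $\Phi_u$. It sees signal power $\|\Phi_u\|^2\leq\eta\nu$ in Gaussian noise of variance at most $\|\Phi\|^2+2+\nu\leq(1+\eta)\nu$. Since $\ln(1+x)\geq x/(1+\eta)$ on $[0,\eta]$, it can decode $u$ at any rate below $\|\Phi_u\|^2/((1+\eta)^2\nu)$. Hence
\begin{equation}\label{eq:time}
\tau=(1+\eta)^3\nu\eta mf/|A|
\end{equation}
channel uses suffice for all of $B$.

A node of $A$ whose row of $\Phi$ has squared norm $s$ needs a message of length at most $\tau(s+2)/\nu$. The values $s$ sum to $\sum_u\|\Phi_u\|^2$, and each is at most $g_j\sum_up_u$. So the total length and each individual length are at most
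\begin{equation}\label{eq:length}
(1+\eta)^3\Big(\sum_uf_u+2\eta mf\Big)\quad\text{and}\quad
\frac{(1+\eta)^3}{|A|}\Big(6^\alpha\sum_uf_u+2\eta mf\Big),
\end{equation}
respectively. The hop replaces the data held by $B$ with these messages, held by $A$.

\emph{Step 2: One destination.} Fix $Q$ and $v\in W$. Go through the levels $j=\ell,\dots,0$. At level $j$, let $C$ be the cell of $v$ and let $A=W\cap C$. For each partner $D$ of $C$, make two hops, omitting any that has no data. The first has $B=U\cap D$ and carries the original data for $v$. The second has $B=W\cap D$ and carries the messages for $v$ created at earlier levels. There are at most $54L$ hops.

A node $u\neq v$ transmits at the level of the pair of partners containing $u$ and $v$. If $u$ lies in the level-$j$ cell of $v$, that level is smaller than $j$. So every message is forwarded after it is created. In the end all data are at $v$, which undoes the hops in reverse order.

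Put $K_1=54\cdot6^{\alpha+1}$ and $\eta=1/(270K_1L^2)$. We show by induction over the hops that the total amount of data for $v$ stays at most $2\mu$, and that each hop admits a bound $f$ with
\begin{equation}\label{eq:inv}
mf\leq K_1L\mu,\qquad f\leq K_1Lg_j.
\end{equation}
Given these facts for one hop, \eqref{eq:length} shows that it gives each node of $A$ at most $6^{\alpha+1}\mu/|A|$ nats. It also shows that the total grows by at most $5\eta K_1L\mu$. The total starts at no more than $\mu$, so over $54L$ hops it stays at most $2\mu$.

It remains to verify \eqref{eq:inv}. For original data, take $f=\mu/(|U|+|W|)$. Then $mf\leq\mu$, and $f\leq g_\ell\leq g_j$ by density. For messages, let $X\subset Q$ be the smallest cell containing $C$ and $D$. A node of $W\cap D$ has received messages for $v$ only in hops whose receiving set contains $W\cap X$. We may therefore take $f=K_1L\mu/|W\cap X|$. Now $m\leq|W\cap X|$, and $\mu/|W\cap X|\leq g_j$ by density.

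\emph{Step 3: Scheduling.} For a given pair $(C,D)$ and type of hop, the same $f$ works for all $|A|$ destinations in $C$. We serve them one after another. By \eqref{eq:power}, \eqref{eq:time}, and \eqref{eq:inv}, this takes total time $\lesssim mf\lesssim1$, and energy $\lesssim f/g_j\lesssim1$ per transmitter. A node transmits in at most $54L$ such series of hops.

Run two series simultaneously only if they have the same level, type, offset from $C$ to $D$, and value of $\lfloor\log m\rfloor$, and if the coordinates of their cells $C$ agree modulo an integer $w\geq8$. Take another active series, with parameters $C',B',m'$, whose cell $C'$ is $iw$ cells from $C$ in the maximum norm. The sets $A$ and $B'$ lie in a pair of partners whose level $j'$ satisfies $g_{j'}\leq(12/(iw))^\alpha g_j$. Also $|A|+|B'|\leq3m'$. By \eqref{eq:reg} and \eqref{eq:power}, its interference at $A$ has covariance of norm $O(\Lambda\eta^{-1}(iw)^{-\alpha})$.

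There are at most $8i$ such series for each $i\leq2^L$. As $\alpha\geq2$, the total is $O(\Lambda L\eta^{-1}w^{-2})$, which is at most one for some $w\lesssim1$. The nodes of $A$ add Gaussian noise, drawn from common randomness, to make the total covariance exactly $2I$. This justifies the assumption in Step~1.

The schedule has $\lesssim1$ phases, so the traffic is feasible. It is white because the inputs of different nodes are uncorrelated.
\end{IEEEproof}

The second auxiliary result reaches arbitrary receivers.

\begin{lemma}\label{lem:beam}
Let $C,D$ be partners of level $j$, and let $A\subset C$ and $B\subset D$ be nonempty, with $|A|\lesssim|B|$. The nodes of $B$ can deliver a separate message to each node of $A$ at a rate that is $\gtrsim1$ and at most one. Each input is determined by two bits per channel use, which can be computed from the messages and common randomness. Each transmitter has power at most $2|A|/(|B|^2g_j)$, and the input covariance has norm $\lesssim1/(|B|g_j)$. Such transmissions can run simultaneously if they have the same level and offset, and their cells $D$ are distinct with coordinates that agree modulo $8$.
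\end{lemma}

\begin{IEEEproof}
Let $s\in\mathbb C^A$ hold the unit-power codeword symbols. Each coordinate of $H_{A,B}^\dagger s/(|B|g_j)$ has power at most $\nu=|A|/(|B|^2g_j)$. Send it with noise $\nu$, and use the result as the channel input. Two bits per use suffice. By \eqref{eq:reg}, the input covariance has norm $\lesssim1/(|B|g_j)$.

By \eqref{eq:gain}, the symbol $s_v$ reaches $v$ with coefficient at least $6^{-\alpha}$. The total power that $v$ receives from $B$ is $\lesssim1$, since its channel vector has squared norm at most $|B|g_j$. In the same way, a transmission $8i$ cells away contributes $\lesssim i^{-\alpha}$, and there are at most $8i$ of these for each $i\leq2^L$. The signal-to-noise ratio is thus $\gtrsim1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:pipes}]
Fix a hub $e$ of level $\ell$, and let $Q$ be the more populous of its two cells. A cell plays this role for at most $27$ hubs.

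\emph{Choice of $W_e$.} For $0\leq i\leq\ell$, put $n_i=4^{i-\ell}|Q|/(2L)$. Start with all nodes of $Q$. As long as some subcell of some level $i$ contains a positive number of remaining nodes smaller than $n_i$, delete those nodes. Each subcell is emptied at most once, so at most $\sum_i4^{\ell-i}n_i\leq|Q|/2$ nodes are deleted. Let $W=W_e$ be what remains. Then $|W|\geq N_e/4$, and each subcell of level $i$ that meets $W$ contains at least $n_i$ of its nodes.

Put $\mu_i=\min\{1,n_ig_{i+1}\}$. Since $\alpha\geq2$, the numbers $\mu_i$ are nonincreasing in $i$, and $\mu_i\gtrsim c_e$. For every subcell $X$ of level $i$ that meets $W$, the set $W\cap X$ is $\mu_i$-dense both in $X$ and in the parent of $X$.

\emph{Traffic to $W$.} Apply Lemma~\ref{lem:gather} to $Q$, with $U=V_e$ and $\mu=\mu_\ell$. It provides the rate $\mu_\ell/(N_e+|W|)\gtrsim c_e/|W|$ from each member of $V_e$ to each node of $W$. All hubs are covered by $\lesssim1$ applications.

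\emph{Traffic from $W$.} Round each $d_{e,v}$ up to the least number $2^ic_e$, with $i\geq0$ an integer, that is at least $d_{e,v}$. The new rates are at most two, sum to at most $3N_ec_e$, and take $\lesssim1$ distinct values.

Let $v\in V_e$. If $W=\{v\}$, nothing needs to be sent to $v$. Otherwise $W\setminus\{v\}$ is covered by at most $27L$ subcells of $Q$, each a partner of a cell containing $v$. Assign $v$ to one of them, $D$, with $|W\cap D|\geq|W|/(54L)$. There are at most $54L$ such subcells per level. Group the nodes $v$ by their pair of partners and their rate. Each hub has $\lesssim1$ groups, and each cell $D$ serves $\lesssim1$ groups over all hubs.

A group $A$ with rate $r$ satisfies $r|A|\leq3N_ec_e$. Serve it by Lemma~\ref{lem:beam} from $B=W\cap D$, noting that $|A|\leq N_e\lesssim|B|$. This takes $\lesssim rT\lesssim T$ channel uses. If $j\leq\ell$ is the level of $D$, the energy per transmitter is
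\[
\lesssim\frac{rT|A|}{|B|^2g_j}\lesssim\frac{Tc_e}{N_eg_\ell}\leq T.
\]
If $d$ is uniform, then $r=c_e$, and the summed input covariance has norm $\lesssim rT/(|B|g_j)\lesssim T$. All groups fit into $\lesssim1$ phases.

\emph{Supplying the transmitters.} The two-bit descriptions must reach the nodes of $B$ beforehand. Split the transmission to $A$ into equal blocks. For each block, choose a \emph{host} in $W\cap X$ for every subcell $X\subset Q$ that meets $W$, cycling through all combinations of choices. The block carries messages that originate at the host of $Q$. Each node of $W$ thus originates an equal share, as $\lambda(d)$ requires.

Pass data down from host to host. The host of $X$ receives all the messages if $|B\cap X|>|A|$. Otherwise it receives the descriptions for $B\cap X$. The host of the parent $X'$ either holds these data or can compute them. At level zero, each transmitter receives its own description.

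The rate into a subcell $X$ of level $i$ is $\lesssim r\min\{|A|,|W\cap X|\}$, spread evenly over $(W\cap X')\times(W\cap X)$. We claim that
\begin{equation}\label{eq:front}
r\min\{|A|,|W\cap X|\}\lesssim\mu_i|W\cap X|.
\end{equation}
If $d$ is uniform, this holds because $r=c_e\lesssim\mu_i$. If $\mu_i=1$, it holds because $r\leq2$. In the remaining case $\alpha\geq4$ and $\mu_i<1$, so
\[
\mu_i|W\cap X|\geq n_i^2g_{i+1}\gtrsim N_e^2g_\ell\,2^{(\alpha-4)(\ell-i)}\geq N_ec_e\geq r|A|/3.
\]
This is the only use of the hypothesis $\alpha\geq4$.

By \eqref{eq:front}, each pair in $(W\cap X')\times(W\cap X)$ needs rate $\lesssim\mu_i/|W\cap X'|$. Lemma~\ref{lem:gather} provides this when applied to the cell $X'$, with sources $W\cap X'$, destinations $W\cap X$, and $\mu=\mu_i$. Over all hubs and groups, each cell occurs as $X'$ in $\lesssim1$ such applications. Performing them level by level, from the top down, completes the proof.
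\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:sim}}\label{sec:psim}

We split the received signal into eigenspaces according to its strength. For a component of strength $\kappa<1$, all transmitters project their $M$ symbols onto the same random subspace, of dimension proportional to $\kappa M$. On that subspace the component is sent with noise comparable to its own strength, so passing through two links loses only a constant factor. The part discarded by the projection takes the place of the channel noise.

\emph{The protocol.} Put $\Gamma=\|H\|^2$, $\Omega=H\Sigma H^\dagger$, $\eta=1/(4(J+1))$, and $\kappa_i=2^{-i}$. Let $\Pi_0,\dots,\Pi_J$ be the spectral projections of $\Omega$ onto the eigenvalues in $(1,\infty)$ for $i=0$, in $(\kappa_i,2\kappa_i]$ for $0<i<J$, and in $[0,2\kappa_J]$ for $i=J$. They sum to $I$, and
\begin{equation}\label{eq:proj}
\Pi_i\Omega\Pi_i\preceq2\kappa_i\Pi_i\quad(i\geq1),\qquad
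\kappa_i\Pi_i\preceq\Pi_i\Omega\Pi_i\preceq\Omega\quad(i<J).
\end{equation}
For each $i$ we produce estimates $\hat y_i^{(j)}$ of $\Pi_iHx^{(j)}$.

For $i=0$, each transmitter sends its $M$ symbols with noise $\eta/\Gamma$. The hub multiplies each received vector by $\Pi_0H$, and sends the $v$th coordinates to $v$ with noise $\eta$. The results are the $\hat y_0^{(j)}$.

For $i\geq1$, let $R=\lceil\kappa_iM/\eta\rceil$, and draw a fresh common $R\times M$ matrix $(\zeta_{r,j})$ with i.i.d.\ $\CN(0,1)$ entries. Each transmitter computes its coordinates of
\[
s_r=\frac1{\sqrt M}\sum_{j=1}^M\zeta_{r,j}x^{(j)},\qquad1\leq r\leq R,
\]
and sends them with noise $\kappa_i/\Gamma$. The hub multiplies by $\Pi_iH$ and sends the coordinates with noise $\kappa_i$. Writing $w_r$ and $w_r'$ for the two noises, each receiver computes its coordinates of
\[
\hat y_i^{(j)}=\frac{\sqrt M}{R}\sum_{r=1}^R\overline{\zeta_{r,j}}\,\big(\Pi_iH(s_r+w_r)+w_r'\big).
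\]
The output is $y^{(j)}=\sum_i\hat y_i^{(j)}+\tilde z^{(j)}$. The $\tilde z^{(j)}$ are i.i.d.\ Gaussian vectors drawn from common randomness, with a covariance fixed below. The first claim of the lemma is then clear.

\emph{Law of the outputs.} Condition on all inputs and on the first two columns of each random matrix. For $i\geq1$ and $a,b\in\{1,2\}$, put $\Theta_{a,b}=R^{-1}\sum_r\overline{\zeta_{r,a}}\zeta_{r,b}$. The matrix $\Theta$ tends to the identity in probability. We have
\[
\hat y_i^{(a)}=\sum_{b=1}^2\Theta_{a,b}\Pi_iHx^{(b)}+\frac{\sqrt M}{R}\sum_r\overline{\zeta_{r,a}}\,\xi_r,
\qquad
\xi_r=\Pi_iH\Big(\frac1{\sqrt M}\sum_{j\geq3}\zeta_{r,j}x^{(j)}+w_r\Big)+w_r'.
\]
Conditionally, the $\xi_r$ are i.i.d.\ centered circularly symmetric Gaussian vectors. Their covariance tends in probability to
\[
\Xi_i=\Pi_i\Omega\Pi_i+\frac{\kappa_i}{\Gamma}\Pi_iHH^\dagger\Pi_i+\kappa_iI\preceq4\kappa_iI,
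\]
by \eqref{eq:proj}. So $(\hat y_i^{(1)},\hat y_i^{(2)})$ is conditionally Gaussian. Its mean differs from $(\Pi_iHx^{(1)},\Pi_iHx^{(2)})$ by a term tending to zero in probability. Its $(a,b)$ covariance block is $(M/R)\Theta_{a,b}\operatorname{Cov}(\xi_r)$. This tends to $(\eta/\kappa_i)\Xi_i\preceq4\eta I$ for $a=b$, and to zero otherwise.

For $i=0$, the errors are Gaussian and independent across copies, with a fixed covariance of at most $2\eta I$. Errors for different $i$ are conditionally independent. The limiting error covariance $\Xi$ of $\sum_i\hat y_i^{(a)}$ is therefore deterministic and satisfies $\Xi\preceq4\eta(J+1)I=I$. Give $\tilde z^{(j)}$ the covariance $I-\Xi$.

Then $(y^{(1)}-Hx^{(1)},y^{(2)}-Hx^{(2)})$ is conditionally Gaussian, with mean tending to zero and covariance tending to the identity in probability. For Gaussian laws with a nondegenerate limit, this implies convergence in total variation. Averaging over the conditioned columns proves the second claim.

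\emph{Communication.} We use Proposition~\ref{prop:sfrl} and the inequality $a\log(1+x/a)\leq\log(1+x)$ for $0<a\leq1$. All bounds are per copy and up to $o(1)$. Since the inputs are bounded, $\E s_rs_r^\dagger\to\Sigma$. Transmitter $u$ spends at most
\[
\frac{\kappa_i}{\eta}\log\Big(1+\frac{\Gamma\Sigma_{u,u}}{\kappa_i}\Big)\leq\frac1\eta\log(1+\Gamma\Sigma_{u,u})
\]
bits on each $i\geq1$. The same final bound covers its cost $\log(1+\Gamma\Sigma_{u,u}/\eta)$ for $i=0$.

The symbols that the hub sends to $v$ for index $i$ have power at most $(\Pi_i\Omega\Pi_i+\kappa_i\Pi_i)_{v,v}$. By \eqref{eq:proj}, this is at most $2\Omega_{v,v}$ for $i<J$, which costs at most $(2/\eta)\log(1+\Omega_{v,v})$ bits. For $i=J$ it is at most $3\kappa_J$, which costs at most $(\kappa_J/\eta)\log4=2^{1-J}/\eta$ bits. Summing over the $J+1$ indices proves the third claim.\hfill\IEEEQED

\section{Conclusions}\label{sec:conc}

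In the path-loss model with independent phases, a wireless network is equivalent to an explicit wired network for all memoryless sources and bounded distortion measures, up to a polylogarithmic factor. This holds for all codes when $\alpha\geq4$ or the network is dense, and for incoherent codes whenever $\alpha\geq2$. Any achievability result or converse for the wired network therefore transfers to the wireless one. For random placement, the worst-case loss of the tree architecture over all tasks is $n^{\delta\pm o(1)}$.

Some questions remain. For $2\leq\alpha<4$, arbitrary placement, and unrestricted codes, we show only that $\rho$ lies between $\phi/b$ and $b\phi^+$. The tightness in Theorem~\ref{thm:random} refers to the tree architecture, and not to every conceivable separation scheme. We have not optimized the power of $\Lambda$ in $b$, and we give no bounds on delay. Finally, the proofs use the phases only through \eqref{eq:reg}. It would be interesting to find wired equivalents for channels that violate this condition, such as line-of-sight channels with few spatial degrees of freedom.

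\end{document}
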